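\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Acal}{\mathcal A}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Large wave maps in supercritical dimensions: slowly varying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider wave maps from $\RR^{1+d}$, $d\ge3$, into a closed Riemannian manifold, with large initial data which are localised in two space directions and vary slowly in the others. We assume that each two dimensional slice of the data has less energy than every nonconstant harmonic sphere. This is no restriction if the target has nonpositive curvature. We obtain three results: 1) in every dimension the solution is global, scatters, and stays close for all time to the planar wave maps generated by the slices; 2) for $d=3$ global regularity needs no decay or periodicity in the slow direction, so that large planar wave maps are stable under three dimensional perturbations of infinite energy; 3) in both cases the solution decays like $t^{-\gamma}$, for any given $\gamma<1/2$, uniformly in the slowness parameter. The proofs combine the threshold theorem of Sterbenz and Tataru with estimates on hyperboloids which do not depend on the transverse frequency.
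\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and review of known results}

A basic question about wave maps on $\RR^{1+d}$ is which initial data lead to global smooth solutions. Data which are small in the scale invariant space $\dot H^{d/2}\times\dot H^{d/2-1}$ do so, see Tao \cite{Tao01} and Tataru \cite{Tataru05}. For large data the picture depends on the dimension. When $d=2$ the energy is scale invariant, and Sterbenz and Tataru \cite{ST1,ST2} proved global regularity and scattering below the energy of the first harmonic sphere. Hyperbolic targets were treated independently by Tao \cite{Tao09} and by Krieger and Schlag \cite{KS}.

When $d\ge3$ the energy is supercritical and there is no comparable theory. Singularities form for spherical targets \cite{Shatah}, and in high dimensions also for some negatively curved targets \cite{DG,Wei}. The large global solutions known to us are of three kinds. Sideris \cite{Sideris} constructed solutions which stay near a geodesic. Corotational solutions near self-similar ones were studied in \cite{CK,BD,SSW}. Solutions of large energy but small amplitude, such as short pulses and sums of distant bumps, were obtained for systems with the null condition in \cite{WY,MPY,Yang,AP}.

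The Navier--Stokes equations show the same contrast between two and three dimensions. For them the planar theory is known to survive in nearly planar situations. Raugel and Sell \cite{RS} proved global regularity for large data on thin domains, and Chemin and Gallagher \cite{CG} did so on $\RR^3$ for large data varying slowly in one direction. Both results use the viscosity. To our knowledge the corresponding problem for wave maps has been open:
\begin{quote}
Does large data global regularity in two dimensions persist in supercritical dimensions, for data which are nearly two dimensional?
\end{quote}
The closest results we know are the following. Hou, Tao and Yin \cite{HTY} proved global existence on $\RR^2\times\mathbb T$ for small data. Wong \cite{Wong} proved decay of small planar wave maps, and stability of suitably dispersive ones under planar perturbations. We answer the question affirmatively for smooth data with compact support in the two fast directions.

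\subsection{Model of interest}

Let $\Mcal$ be a closed Riemannian manifold, isometrically embedded in a Euclidean space with second fundamental form $\mathcal S$, and fix $p\in\Mcal$. We write points of $\RR^{1+d}$ as $(t,x,y)$ with $x\in\RR^2$ and $y\in\RR^{d-2}$, and we put $u[t]=(u(t),\del_tu(t))$. The Cauchy problem is
\begin{equation}\label{eq:WM}
\Box u=\mathcal S(u)(\del^\alpha u,\del_\alpha u),\qquad u[2]=(u_0,u_1),
\end{equation}
where $\Box=-\del_t^2+\Delta_x+\Delta_y$. The data are always smooth maps into $T\Mcal$, and they satisfy
\begin{equation}\label{eq:support}
(u_0,u_1)=(p,0)\qquad\text{for }|x|\ge1.
\end{equation}
Any other radius can be reduced to $1$ by scaling. We only discuss $t\ge2$, since the equation is reversible.

For planar data $(f,g):\RR^2\to T\Mcal$ let
$$
E(f,g)=\frac12\int_{\RR^2}\big(|\nabla_xf|^2+|g|^2\big)\,dx .
$$
We denote by $E_*$ the least energy of a nonconstant finite energy harmonic map $\RR^2\to\Mcal$. If there is no such map, as when $\Mcal$ has nonpositive sectional curvature, then $E_*=\infty$.

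\subsection{Difficulties and main ideas}

Consider data $(f,g)(x,\delta y)$ with $\delta$ small. In the slow variable $Y=\delta y$, the operator $\Box$ differs from the planar one by $\delta^2\Delta_Y$. This is harmless on bounded time intervals, but three difficulties arise on the whole time axis.

First, the term $\delta^2\Delta_Y$ changes even a linear solution completely after a time of order $\delta^{-2}$. A Fourier transform in $Y$ gives planar Klein--Gordon equations whose masses $\delta|\xi|$ accumulate at zero. Hence we can use neither the conformal energy nor the faster decay of massive waves. Second, the planar theory gives scattering in a translation invariant norm and without a rate, which is too weak for a direct perturbation argument. Third, if the data do not decay in $y$, the energy in a domain of dependence grows with time. The energy method alone then gives too little decay.

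We foliate the cone $t>|x|$ by the hyperboloids $s^2=t^2-|x|^2$, following Klainerman \cite{Klainerman} and LeFloch and Ma \cite{LM}, and leave $y$ untouched. The spectral gap of the hyperbolic plane gives decay of the undifferentiated solution, at a rate independent of the mass. In normal coordinates the nonlinearity contains an undifferentiated factor, so this is enough for a small data theory on hyperboloids which is uniform in $\delta$. When $d=3$ we regard the equation as a wave equation in the two variables $(s,y)$. Its Riemann function and its characteristics then give estimates in $L^\infty_y$.

It remains to show that every large planar solution eventually enters this small data regime. A monotonicity formula shows that its scale invariant energy on hyperboloids decays polynomially. It follows that the solution is close to a free wave near each point, in a Lorentz frame adapted to that point. We glue these free waves together, and the decay of the linear equation passes to the higher norms of the wave map.

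\subsection{Main theorems}

Our first result holds in all supercritical dimensions.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $0<\gamma<1/2$. Let $(f,g):\RR^2\times\RR^{d-2}\to T\Mcal$ be smooth and equal to $(p,0)$ outside a compact subset of $\{|x|\le1\}\times\RR^{d-2}$. Assume that
$$
E\big(f(\cdot,Y),g(\cdot,Y)\big)<E_*\qquad\text{for all }Y\in\RR^{d-2}.
$$
Then there are $\delta_0,C>0$ such that for $0<\delta\le\delta_0$ the problem \eqref{eq:WM} with data $(f,g)(x,\delta y)$ has a global smooth solution $u^\delta$, and
\begin{equation}\label{eq:decay}
|u^\delta(t,x,y)-p|\le Ct^{-\gamma}.
\end{equation}
As $t\to\infty$, $\exp_p^{-1}u^\delta$ is asymptotic to a free wave in $\dot H^1\times L^2(\RR^d)$. If $U(\cdot,\cdot,Y)$ is the planar wave map with data $(f,g)(\cdot,Y)$, then
\begin{equation}\label{eq:converge}
\lim_{\delta\to0}\ \sup_{t\ge2,\,x,\,y}\big|u^\delta(t,x,y)-U(t,x,\delta y)\big|=0 .
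\end{equation}
\end{theorem}

No symmetry is assumed. The image of the data does not depend on $\delta$ and need not lie near a point or a geodesic. For a nontrivial profile the critical Sobolev norm is of order $\delta^{-(d-2)/2}$.

In three dimensions we can dispense with both the profile and the decay in $y$.

\begin{theorem}\label{thm:3d}
Let $d=3$, $0<\gamma<1/2$ and $E_0<E_*$, and let $(A_n)_{n\ge0}$ be any sequence of positive numbers. There are $\eps,C>0$ with the following property. Suppose that the data satisfy \eqref{eq:support} and
$$
\|(u_0,u_1)\|_{C^n(\RR^3)}\le A_n\quad(n\ge0),\qquad
E\big(u_0(\cdot,y),u_1(\cdot,y)\big)\le E_0\quad(y\in\RR),
$$
as well as
\begin{equation}\label{eq:dy}
\|\del_y(u_0,u_1)\|_{L^\infty(\RR^3)}\le\eps .
\end{equation}
Then \eqref{eq:WM} has a global smooth solution, and $|u(t,x,y)-p|\le Ct^{-\gamma}$.
\end{theorem}

Condition \eqref{eq:dy} covers three situations. It holds for slowly varying data whose profile merely has bounded derivatives. It holds for small perturbations of large planar data, with no decay or periodicity along the $y$ axis. It also holds for data with a short period $L$ in $y$, because then $\|\del_y(u_0,u_1)\|_{L^\infty}\le LA_2$. This last case is a thin domain theorem for wave maps.

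Both theorems apply to maps into hyperbolic space with no restriction on the size of the slices: one projects to a compact quotient and lifts the solution. For general targets some condition on the slices is necessary. Indeed, if for $Y$ in an open set the profile equals a fixed planar datum which blows up, then $u^\delta$ blows up for all small $\delta$, by finite speed of propagation.

We use the energy condition only through Theorem \ref{thm:ST}(i) below. For an orientable surface of genus zero, the theorem of Lawrie and Oh \cite{LO} therefore allows us to replace $E_*$ by $2E_*$ for slices of degree zero. In Theorem \ref{thm:main} all slices have degree zero. Finally, planar solutions moving along a geodesic show that $\gamma$ cannot exceed $1/2$. We do not treat the endpoint $\gamma=1/2$.

\subsection{Outline}

Section \ref{sec:pre} contains notation and the results we quote. We prove the linear estimates in Section \ref{sec:linear} and use them for small data on hyperboloids in Section \ref{sec:small}. Large planar solutions are studied in Section \ref{sec:planar}. Theorems \ref{thm:main} and \ref{thm:3d} are proved in Sections \ref{sec:main} and \ref{sec:3d}.

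\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

We write $A\lesssim B$ for $A\le CB$, where $C$ never depends on $\delta$. By \eqref{eq:support} and finite speed of propagation, our solutions equal $p$ unless $(t,x)$ lies in
$$
\Kcal=\{(t,x):t\ge2,\ |x|\le t-1\}.
$$
In the cone $t>|x|$ we use the coordinates
$$
s=\sqrt{t^2-|x|^2},\qquad\tau=\log s,\qquad\omega=(t,x)/s\in\HH,
$$
where $\HH$ is the hyperbolic plane. We put $\omega_0=t/s$. Then $dt\,dx=s^3\,d\tau\,d\omega$, and
\begin{equation}\label{eq:st}
s\le t\le s^2,\qquad\omega_0\le s\qquad\text{in }\Kcal .
\end{equation}
Without a subscript, $\nabla$ and $\Delta$ refer to $\HH$. The rotation field is $\Omega=x_1\del_{x_2}-x_2\del_{x_1}$.

For $\delta\ge0$ we set
$$
\Lcal_\delta=\del_\tau^2+\del_\tau-\Delta-\delta^2s^2\Delta_Y,\qquad
D_\delta=(\del_\tau,\nabla,\delta s\nabla_Y),\qquad
\Sigma=\HH\times\RR^{d-2}_Y .
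$$
If $\delta>0$ and $Y=\delta y$, then $\Lcal_\delta=-s^2\Box$. The case $\delta=0$ describes a family of planar problems with parameter $Y$. We also allow $d=2$, in which case there is no variable $Y$ and $\Sigma=\HH$. Norms without a specified domain are taken on $\Sigma$ at fixed $\tau$.

\subsection{The equation in normal coordinates}

Where $u$ is close to $p$, the function $\phi=\exp_p^{-1}u$ satisfies
\begin{equation}\label{eq:phi}
\Lcal_\delta\phi^i=G^i(\phi):=\Gamma^i_{jk}(\phi)\big(-\phi^j_\tau\phi^k_\tau+\nabla\phi^j\cdot\nabla\phi^k+\delta^2s^2\,\nabla_Y\phi^j\cdot\nabla_Y\phi^k\big).
\end{equation}
The Christoffel symbols vanish at the origin. We cut them off outside a neighbourhood of it, so that
\begin{equation}\label{eq:Gamma}
\Gamma\in C_c^\infty,\qquad\Gamma(0)=0 .
\end{equation}
Our small data results apply to every system \eqref{eq:phi} satisfying \eqref{eq:Gamma}, with any number of components.

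We use the classical local theory, see for instance \cite{SS}, both for \eqref{eq:WM} and for \eqref{eq:phi} with data on $\{\tau=\tau_1\}$. Smooth solutions are unique, have finite speed of propagation, and depend continuously on the data and smoothly on parameters. They persist, with bounds on all derivatives, as long as they stay bounded in $C^1$.

\begin{lemma}\label{lem:lift}
There is a system of the form \eqref{eq:phi}--\eqref{eq:Gamma}, independent of $\lambda\in\RR$, which is satisfied by $\Phi=(\phi,\lambda\Omega\phi)$ whenever $\phi$ solves \eqref{eq:phi} and $|\Phi|\le1$. Conversely, a solution of this extended system with $|\Phi|\le1$ and with data of this form keeps this form, and its first component solves \eqref{eq:phi}.
\end{lemma}

\begin{proof}
Write $G=\Gamma(\phi)Q(\phi,\phi)$. Since $\Omega$ is a Killing field of $\HH$, the function $\psi=\lambda\Omega\phi$ solves
$$
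\Lcal_\delta\psi=\big(\Gamma'(\phi)\psi\big)Q(\phi,\phi)+\Gamma(\phi)\big(Q(\phi,\psi)+Q(\psi,\phi)\big).
$$
The coefficients vanish at $(\phi,\psi)=0$, and we cut them off outside the unit ball. The converse follows from uniqueness for this linear equation for $\psi$.
\end{proof}

\subsection{Sobolev--type inequalities}

On $\HH$ we have $-\Delta\ge1/4$. Together with elliptic regularity this gives
\begin{equation}\label{eq:gap}
\|f\|_{H^n(\HH)}\simeq\|(-\Delta)^{n/2}f\|_{L^2(\HH)},\qquad
\|f\|_{H^{n+1}(\HH)}\simeq\|\nabla f\|_{H^n(\HH)} .
\end{equation}
In particular $\|f\|_{H^n}\lesssim\|D_\delta f\|_{H^n}$. The operators $(-\Delta)^{l/2}\del_Y^\alpha$ commute with $\Lcal_\delta$, so linear estimates in $L^2$ imply the same estimates in $H^n$.

The manifolds $\HH$ and $\Sigma$ have bounded geometry. The Sobolev embeddings and Moser's product and composition estimates therefore hold on them, and they give the following lemma.

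\begin{lemma}
Assume \eqref{eq:Gamma} and $|\phi|\le1$. On $\Sigma$, and also on $\HH$ for each fixed $Y$,
\begin{equation}\label{eq:tame}
\|G(\phi)\|_{H^n}\lesssim\|(\phi,D_\delta\phi)\|_{L^\infty}^2\,\|D_\delta\phi\|_{H^n}.
\end{equation}
If $n$ exceeds half the dimension of the manifold, then also
\begin{equation}\label{eq:cubic}
\|G(\phi)\|_{H^n}\lesssim\|\phi\|_{H^n}\|D_\delta\phi\|_{H^n}^2 .
\end{equation}
\end{lemma}

\begin{lemma}
For $f\in C_c^\infty(\HH)$ we have
\begin{equation}\label{eq:weighted}
\omega_0^{1/2}|f|\lesssim\|f\|_{H^2(\HH)}+\|\Omega f\|_{H^2(\HH)} .
\end{equation}
If $f$ is supported in $\{\omega_0\le s\}$, then
\begin{equation}\label{eq:Omega}
\|\Omega f\|_{H^n(\HH)}\lesssim s\,\|f\|_{H^{n+1}(\HH)} .
\end{equation}
\end{lemma}

\begin{proof}
In geodesic polar coordinates $(\rho,\theta)$ we have $\omega_0=\cosh\rho$ and $\Omega=\del_\theta$. For $\rho\le1$, \eqref{eq:weighted} is the Sobolev embedding. For $\rho\ge1$ we apply
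$$
\sinh\rho\int|h(\rho,\theta)|^2\,d\theta\le2\int_\rho^\infty\!\!\int|h|\,|\del_\rho h|\sinh\rho'\,d\theta\,d\rho'
$$
to $h=f$ and $h=\Omega f$, and use the Sobolev embedding on the circle. Estimate \eqref{eq:Omega} holds because $\Omega$ and its covariant derivatives are $O(\omega_0)$.
\end{proof}

\subsection{Results on planar wave maps}

Here $d=2$, $\del=\del_{t,x}$, and $P_j$, $j\in\mathbb Z$, are the Littlewood--Paley projections in $x$. We need the spaces $S$ and $N$ of \cite{ST1}, which go back to \cite{Tataru01,Tao01,Tataru05}. We use only the following properties. They are part of the definition of $S$ and of \cite[Proposition 2.3]{ST1}.

\begin{proposition}\label{prop:SN}
There is $\sigma_1>0$ such that the following hold on any time interval $I$, with $t_0\in I$.
\begin{enumerate}
\item[(a)] $\|v\|_S^2=\|v\|_{L^\infty}^2+\sum_j\|P_jv\|_S^2$, and
$\|\del P_jv\|_{L^\infty_tL^2_x}+2^{j/8}\|P_jv\|_{L^8_tL^\infty_x}\lesssim\|P_jv\|_S$.
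\item[(b)] $\|P_jv\|_S\lesssim\|P_jv[t_0]\|_{\dot H^1\times L^2}+\|\Box P_jv\|_N$.
\item[(c)] $\big\|P_j\big(P_{j_1}v_1\,\del^\alpha P_{j_2}v_2\,\del_\alpha P_{j_3}v_3\big)\big\|_N\lesssim2^{-\sigma_1(\max_ij_i-j)}\prod_{i=1}^3\|P_{j_i}v_i\|_S$.
\item[(d)] Let $\Gamma\in C_c^\infty$ and $2^{-3}\le c_{j+1}/c_j\le2^{\sigma_1}$. If $\|v\|_S\lesssim1$ and $\|P_jv\|_S\le c_j$ for all $j$, then $\|P_j\Gamma(v)\|_S\lesssim c_j$.
\end{enumerate}
\end{proposition}

Part (i) of the next theorem is \cite[Corollaries 1.4 and 1.6]{ST2}. Part (ii) is a special case of the frequency envelope form of \cite[Theorem 1.3]{ST1}, which is proved in Section 4 of that paper.

\begin{theorem}[Sterbenz--Tataru]\label{thm:ST}
Let $u$ be a planar wave map of energy $E$, with smooth data satisfying \eqref{eq:support}.
\begin{enumerate}
\item[(i)] If $E<E_*$, then $u$ is global and smooth, and $\|u\|_S<\infty$ on $[2,\infty)$.
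\item[(ii)] There are $\sigma\in(0,1/2]$ and $\eps(E)>0$ with the following property. If
$$
\sup_j\|P_ju\|_{L^\infty([t_0,\infty)\times\RR^2)}\le\eps(E),\qquad
\sup_j2^{\sigma|j|}\|\del P_ju(t_0)\|_{L^2}<\infty,
$$
then $\sup_{t\ge t_0}\sup_j2^{\sigma|j|}\|\del P_ju(t)\|_{L^2}<\infty$.
\end{enumerate}
\end{theorem}

\section{Mass independent linear estimates}\label{sec:linear}

In this section $0<\gamma<1/2$ and $\kappa=1-2\gamma$. Constants may depend on $\gamma$ and on the Sobolev order, but not on the initial time $\tau_1$.

\subsection{Estimates in $L^2$}

Here $f$ is smooth and has compact support on each bounded interval of $\tau$. We begin with the massless case.

\begin{proposition}\label{prop:massless}
The quantity
$$
\Ecal=\|f_\tau+\tfrac12f\|_{L^2}^2+\|\nabla f\|_{L^2}^2+(\kappa^2-\tfrac14)\|f\|_{L^2}^2
$$
is comparable to $\|D_0f\|_{L^2}^2$ and satisfies
\begin{equation}\label{eq:monotone}
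\Ecal'\le-2\gamma\,\Ecal+\langle\Lcal_0f,\,2f_\tau+f\rangle .
\end{equation}
Consequently
\begin{equation}\label{eq:massless}
\|D_0f(\tau)\|_{H^n}\lesssim e^{-\gamma(\tau-\tau_1)}\|D_0f(\tau_1)\|_{H^n}+\int_{\tau_1}^\tau e^{-\gamma(\tau-\tau')}\|\Lcal_0f\|_{H^n}\,d\tau' .
\end{equation}
\end{proposition}

\begin{proof}
The spectral gap gives $\Ecal\ge\|f_\tau+\frac12f\|_{L^2}^2+\kappa^2\|f\|_{L^2}^2$, and the comparability follows. The function $v=e^{\tau/2}f$ solves $v_{\tau\tau}-\Delta v-\frac14v=e^{\tau/2}\Lcal_0f$. Therefore
$$
(e^\tau\Ecal)'=2\kappa^2\langle v,v_\tau\rangle+2e^{\tau/2}\langle\Lcal_0f,v_\tau\rangle
\le\kappa e^\tau\Ecal+e^\tau\langle\Lcal_0f,2f_\tau+f\rangle .
$$
This is \eqref{eq:monotone}. Its last term is at most $2\Ecal^{1/2}\|\Lcal_0f\|_{L^2}$, which gives \eqref{eq:massless}.
\end{proof}

When $\delta>0$, the norm of $D_\delta f$ no longer decays, but that of $f$ still does. Mass independent $L^2$ bounds were obtained on flat slices by Dong \cite{Dong}, from the ordinary differential equation for each Fourier mode. We also argue mode by mode. The frequency now increases with time, and we use the classical Sonin--P\'olya monotone quantity.

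\begin{proposition}\label{prop:uniform}
Uniformly in $\delta\ge0$,
\begin{align}
\|D_\delta f(\tau)\|_{H^n}&\lesssim\|D_\delta f(\tau_1)\|_{H^n}+\int_{\tau_1}^\tau\|\Lcal_\delta f\|_{H^n}\,d\tau',\label{eq:energy}\\
\|f(\tau)\|_{H^n}&\lesssim e^{-\gamma(\tau-\tau_1)}\|D_\delta f(\tau_1)\|_{H^n}+\int_{\tau_1}^\tau e^{-\gamma(\tau-\tau')}\|\Lcal_\delta f\|_{H^n}\,d\tau'.\label{eq:L2}
\end{align}
\end{proposition}

\begin{proof}
We may take $n=0$. Put $F=\Lcal_\delta f$. The function $w=sf$ solves
\begin{equation}\label{eq:w}
w_{ss}-s^{-2}\Delta w-\delta^2\Delta_Yw=s^{-1}F .
\end{equation}
Its energy is
$$
\|w_s\|_{L^2}^2+s^{-2}\|\nabla w\|_{L^2}^2+\delta^2\|\nabla_Yw\|_{L^2}^2
=\|f+f_\tau\|_{L^2}^2+\|\nabla f\|_{L^2}^2+\|\delta s\nabla_Yf\|_{L^2}^2,
$$
which is comparable to $\|D_\delta f\|_{L^2}^2$. Since $s^{-2}$ decreases, multiplying \eqref{eq:w} by $w_s$ gives \eqref{eq:energy}.

For \eqref{eq:L2}, the spectral theorem allows us to replace $-\Delta$ by a number $\mu\ge1/4$ and $-\delta^2\Delta_Y$ by a number $m^2\ge0$. Then $v=e^{\tau/2}f$ solves
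$$
v''+b^2v=\kappa^2v+e^{\tau/2}F,\qquad b^2=\mu-\tfrac14+\kappa^2+m^2e^{2\tau}.
$$
The frequency $b$ is nondecreasing and $b\ge\kappa$. Thus $h=|v|^2+b^{-2}|v'|^2$ satisfies
$$
h'\le2b^{-2}|v'|\big(\kappa^2|v|+e^{\tau/2}|F|\big)\le\kappa h+2\kappa^{-1}h^{1/2}e^{\tau/2}|F| .
$$
As $(1-\kappa)/2=\gamma$, we obtain
$$
|f(\tau)|\lesssim e^{-\gamma(\tau-\tau_1)}\big(|f|+|f_\tau|\big)(\tau_1)+\int_{\tau_1}^\tau e^{-\gamma(\tau-\tau')}|F|\,d\tau',
$$
uniformly in $\mu$ and $m$. Taking the $L^2$ norm in the spectral variables proves \eqref{eq:L2}.
\end{proof}

\subsection{Estimates without decay along a line}

Now let $d=3$, $\delta=1$ and $Y=y$, and write $D=D_1$ and
$$
[f]_n=\sup_{y\in\RR}\|f(\cdot,y)\|_{H^n(\HH)} .
$$
We call $f$ \emph{regular} if, on each bounded interval of $\tau$, it is smooth with bounded derivatives of all orders and vanishes for $\omega$ outside a compact set.

\begin{proposition}\label{prop:line}
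Let $f$ be regular for $\tau\ge0$ and put $F=\Lcal_1f$. Then
\begin{align}
[f(\tau)]_2&\lesssim e^{-\gamma\tau}\big([Df(0)]_3+[\del_y^2f(0)]_2\big)+\int_0^\tau e^{-\gamma(\tau-\tau')}[F]_2\,d\tau',\label{eq:line1}\\
[Df(\tau)]_2&\lesssim[Df(0)]_2+[f(\tau)]_3+\int_0^\tau\big([f]_4+[F]_2\big)\,d\tau'.\label{eq:line2}
\end{align}
Moreover, for $y_0\in\RR$, $0\le\tau\le T$ and $I_\tau=\{|y-y_0|\le2e^T-e^\tau\}$,
\begin{equation}\label{eq:line3}
\|Df(\tau)\|_{L^2(I_\tau;H^n(\HH))}\lesssim\|Df(0)\|_{L^2(I_0;H^n(\HH))}+\int_0^\tau\|F\|_{L^2(I_{\tau'};H^n(\HH))}\,d\tau' .
\end{equation}
\end{proposition}

\begin{proof}
Estimate \eqref{eq:line3} is proved like \eqref{eq:energy}. The endpoints of the interval move inwards with unit speed in $s$, so the boundary terms have a favourable sign.

For \eqref{eq:line2} we write \eqref{eq:w} as
$$
(\del_s\mp\del_y)(w_s\pm w_y)=s^{-1}(\Delta f+F),\qquad w_s\pm w_y=f+f_\tau\pm sf_y .
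$$
We integrate along the lines $y\pm s=\mathrm{const}$, with values in $H^2(\HH)$. This bounds $f+f_\tau$ and $sf_y$, while $f$ and $\nabla f$ are bounded by $[f]_3$.

We turn to \eqref{eq:line1}. Let $\chi$ be a cutoff equal to $1$ near $\tau=0$ and to $0$ for $\tau\ge1$. Subtracting $\chi(\tau)f(0)$ from $f$ changes $F$ by a term which is supported in $\tau\le1$ and has size $O([f(0)]_4+[\del_y^2f(0)]_2)$. We may therefore assume $f(0)=0$.

For $\mu\ge1/4$ and $Z\ge1$ consider the Legendre function
$$
R_\mu(Z)=\frac1\pi\int_0^\pi\big(Z+\sqrt{Z^2-1}\cos\theta\big)^{-\frac12+i\sqrt{\mu-1/4}}\,d\theta .
$$
It solves $(Z^2-1)R''+2ZR'+\mu R=0$ with $R(1)=1$. Set
$$
Z=\frac{s^2+s'^2-(y-y')^2}{2ss'} .
$$
Then $Z_s^2-Z_y^2=s^{-2}(Z^2-1)$ and $Z_{ss}-Z_{yy}=2s^{-2}Z$, and $Z=1$ when $|y-y'|=s-s'$. Hence $R_\mu(Z)$ is the Riemann function of $\del_s^2-\del_y^2+\mu s^{-2}$. By the spectral theorem, the solution of the homogeneous equation \eqref{eq:w} with $(w,w_s)=(0,h)$ at $s'$ is
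$$
w(s,y)=\frac12\int_{|y-y'|<s-s'}R_{-\Delta}(Z)\,h(y')\,dy' .
$$
We have $Z+\sqrt{Z^2-1}\cos\theta\gtrsim Z^{-1}+Z(\pi-\theta)^2$. Therefore, uniformly in $\mu$,
$$
|R_\mu(Z)|\lesssim Z^{-1/2}\log(2Z)\lesssim Z^{-\gamma}.
$$
It follows that
$$
[w(s)]_2\lesssim(ss')^\gamma\int_{|z|<s}(s^2-z^2)^{-\gamma}\,dz\;[h]_2\lesssim s\,(s'/s)^\gamma\,[h]_2 .
$$
Since $f=w/s$ and $ds'/s'=d\tau'$, Duhamel's formula gives \eqref{eq:line1}.
\end{proof}

\section{Global existence for small data on a hyperboloid}\label{sec:small}

Throughout this section we consider a system \eqref{eq:phi} satisfying \eqref{eq:Gamma}, and $0<\gamma<1/2$.

\begin{proposition}\label{prop:small}
Let $d\ge2$ and let $n>d/2$ be an integer. There is $\eps_0>0$, independent of $\delta\ge0$ and $\tau_1$, with the following property. If the data at $\tau_1$ are smooth and compactly supported, and $\|D_\delta\phi(\tau_1)\|_{H^n}\le\eps\le\eps_0$, then the solution exists for all $\tau\ge\tau_1$ and
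\begin{equation}\label{eq:small}
\|D_\delta\phi(\tau)\|_{H^n}+e^{\gamma(\tau-\tau_1)}\|\phi(\tau)\|_{H^n}\lesssim\eps .
\end{equation}
If $\delta=0$, then also $\|D_0\phi(\tau)\|_{H^n}\lesssim\eps e^{-\gamma(\tau-\tau_1)}$.
\end{proposition}

\begin{proof}
Assume that the left side of \eqref{eq:small} is at most $K\eps$ on some interval, where $K\eps$ is small. By \eqref{eq:cubic},
$$
\|G(\phi)\|_{H^n}\lesssim(K\eps)^3e^{-\gamma(\tau-\tau_1)} .
$$
We apply \eqref{eq:energy}, and \eqref{eq:L2} with an exponent $\gamma'\in(\gamma,1/2)$. They bound the left side of \eqref{eq:small} by $C\eps+C(K\eps)^3$, with $C$ independent of $K$. This improves the assumption if $K=4C$ and $\eps_0$ is small. The bound controls $\phi$ and $D_\delta\phi$ pointwise, so the solution is global. The last assertion follows from \eqref{eq:massless} with exponent $\gamma'$.
\end{proof}

\begin{proposition}\label{prop:small3}
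Let $d=3$ and $\delta=1$. There is $\eps_0>0$, independent of $s_1=e^{\tau_1}$, with the following property. If the data at $\tau_1$ are regular and
\begin{equation}\label{eq:data3}
[D\phi(\tau_1)]_6+s_1^2\,[\del_y^2\phi(\tau_1)]_2\le\eps\le\eps_0,
\end{equation}
then the solution exists for all $\tau\ge\tau_1$ and
\begin{equation}\label{eq:small3}
[D\phi(\tau)]_2+e^{\gamma(\tau-\tau_1)}[\phi(\tau)]_2\lesssim\eps .
\end{equation}
\end{proposition}

\begin{proof}
The statement is invariant under dilations of $(s,y)$, so we take $\tau_1=0$. The local solution is regular. Assume that the left side of \eqref{eq:small3} is at most $K\eps$ on some interval, where $K\ge1$ and $K^3\eps^2$ is small. The constants below do not depend on $K$.

\textbf{Decay of $\phi$.} By \eqref{eq:cubic} on $\HH$,
$$
[G(\phi)]_2\lesssim(K\eps)^3e^{-\gamma\tau}\le\eps e^{-\gamma\tau}.
$$
Estimate \eqref{eq:line1} with an exponent $\gamma'\in(\gamma,1/2)$ gives $[\phi]_2\lesssim\eps e^{-\gamma\tau}$.

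\textbf{Slow growth at high order.} Fix $y_0$ and a time $T$ in the interval. By \eqref{eq:tame} on $\HH$, we have $\|G(\phi)\|_{H^6(\HH)}\lesssim(K\eps)^2\|D\phi\|_{H^6(\HH)}$ for each $y$. Since $|I_0|\le4e^T$, estimate \eqref{eq:line3} and Gronwall's inequality give
$$
\|D\phi(T)\|_{L^2(I_T;H^6(\HH))}\lesssim\eps\,e^{T/2}e^{C(K\eps)^2T}.
$$
The interval $I_T$ has length $2e^T$, and $D\phi$ controls both $\phi$ and $e^T\del_y\phi$. The one dimensional Sobolev inequality on $I_T$ therefore gives
$$
\|\phi(T,\cdot,y_0)\|_{H^6(\HH)}\lesssim e^{-T/2}\|D\phi(T)\|_{L^2(I_T;H^6(\HH))}.
$$
Hence $[\phi(\tau)]_6\lesssim\eps e^{\gamma\tau/2}$ when $K\eps$ is small.

\textbf{Boundedness of $D\phi$.} By interpolation,
$$
[\phi]_4\lesssim[\phi]_2^{1/2}[\phi]_6^{1/2}\lesssim\eps e^{-\gamma\tau/4}.
$$
This is integrable in $\tau$, so \eqref{eq:line2} gives $[D\phi]_2\lesssim\eps$.

We have improved the assumption for $K$ large and $\eps_0$ small. The pointwise bounds on $\phi$ and $D\phi$ show that the solution is global.
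\end{proof}

\section{Large planar wave maps on hyperboloids}\label{sec:planar}

In this section we show that planar solutions below the threshold eventually satisfy the smallness conditions of Section \ref{sec:small}.

\subsection{Approximation by free waves}

We first record a quantitative form of Tataru's small data theorem in Besov spaces \cite{Tataru01}. The smallness condition is barely subcritical, while the error is measured at high regularity.

\begin{lemma}\label{lem:local}
Assume \eqref{eq:Gamma} and let $0<\beta<1$. Let $v[0]$ be smooth and supported in the unit disc, and put
$$
\eta=\|v[0]\|_{H^{1+\beta}\times H^\beta},\qquad B=\|v[0]\|_{H^3\times H^2}.
$$
If $\eta$ is small, independently of $B$, then the solution of $\Box v=-\Gamma(v)\,\del^\alpha v\,\del_\alpha v$ is smooth on $[0,1]\times\RR^2$. The free wave $\psi$ with the same data satisfies
$$
\|v-\psi\|_{H^3([0,1]\times\RR^2)}\lesssim\eta B .
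$$
\end{lemma}

\begin{proof}
For $z\in C_c^\infty([0,1]\times\RR^2)$ put
$$
a(z)=\sum_j\|P_jz\|_S,\qquad b(z)=\Big(\sum_j2^{4j}\|P_jz\|_S^2\Big)^{1/2}.
$$
By Proposition \ref{prop:SN}(b), $a(\psi)\lesssim\eta$ and $b(\psi)\lesssim B$. Here the low frequencies are summable because the data have compact support.

Suppose that $a(z)\le1$, and let
$$
c_j=\sum_l\min\big(2^{\sigma_1(j-l)},2^{-3(j-l)}\big)\|P_lz\|_S .
$$
Then $\sum_jc_j\lesssim a(z)$ and $\|2^{2j}c_j\|_{\ell^2}\lesssim b(z)$. Part (d) of Proposition \ref{prop:SN} gives $\|P_j\Gamma(z)\|_S\lesssim c_j$. Also $\Gamma(z)=\sum_jP_j\Gamma(z)$, because $\Gamma(0)=0$. Part (c) now yields
$$
\big\|P_j\big(\Gamma(z)\,\del^\alpha z\,\del_\alpha z\big)\big\|_N\lesssim a(z)^2\sum_{l\ge j-C}2^{-\sigma_1(l-j)}c_l .
$$
So the solution $\mathcal Tz$ of $\Box\mathcal Tz=-\Gamma(z)\del^\alpha z\,\del_\alpha z$ with zero data satisfies
$$
a(\mathcal Tz)\lesssim a(z)^3,\qquad b(\mathcal Tz)\lesssim a(z)^2b(z).
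$$
For small $\eta$, the iterates $v_0=\psi$, $v_{k+1}=\psi+\mathcal Tv_k$ therefore obey
$$
a(v_k)\lesssim\eta,\qquad b(v_k)\lesssim B,\qquad b(v_k-\psi)\lesssim\eta^2B .
$$
They are supported in $|x|\le2$, so $b$ controls their norm in $L^\infty_t(H^3\times H^2)$. In particular they are bounded in $C^1$. By the energy inequality, the $H^1\times L^2$ norms $e_k(t)$ of successive differences satisfy $e_{k+1}(t)\le C_B\int_0^te_k$, so the iterates converge. The limit $v$ is a solution bounded in $C^1$, hence smooth, and
$$
\|\del v(t)\|_{L^2}\lesssim\eta,\qquad\|\del v(t)\|_{H^2}\lesssim B,\qquad\|(v-\psi)[t]\|_{H^3\times H^2}\lesssim\eta^2B .
$$

To bound the remaining time derivatives of $v-\psi$, it suffices to bound $\Box v$ and $\del\Box v$ in $L^2$. By the equation, these are $O(|\del v|^2+|\del v|^3+|\del v||\nabla_x\del v|)$. The Gagliardo--Nirenberg inequalities give
$$
\|\del v\|_{L^4}^2\lesssim\eta B,\qquad\|\del v\|_{L^6}\lesssim\eta^{2/3}B^{1/3},\qquad\|\nabla_x\del v\|_{L^3}\lesssim\eta^{1/3}B^{2/3}.
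$$
Thus each term is $O(\eta B)$ in $L^2$.
\end{proof}

\subsection{Decay of the scale invariant energy}

In this subsection and the next, $u$ is a fixed planar wave map with smooth data satisfying \eqref{eq:support} and with energy $E<E_*$. Constants may depend on $u$.

\begin{lemma}\label{lem:soft}
We have $\|u(t)-p\|_{L^\infty}\to0$ as $t\to\infty$. In particular $\phi=\exp_p^{-1}u$ is defined and solves \eqref{eq:phi} for large $t$. For $h=(h_0,h')\in\RR^{1+2}$, if $t$ and $t+h_0$ are both large, then
\begin{equation}\label{eq:holder}
\|\del\phi(t+h_0,\cdot+h')-\del\phi(t,\cdot)\|_{L^2(\RR^2)}\lesssim|h|^{\sigma/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ST}(i), Proposition \ref{prop:SN}(a) and Bernstein's inequality, each function $t\mapsto\|P_ju(t)\|_{L^\infty}$ is Lipschitz and lies in $L^8$. It therefore tends to zero. Moreover $\|P_ju\|_{L^\infty}\lesssim\|P_ju\|_S\to0$ as $|j|\to\infty$. So the first hypothesis of Theorem \ref{thm:ST}(ii) holds for large $t_0$. The second holds because $\del u(t_0)\in C_c^\infty$. We conclude that
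\begin{equation}\label{eq:envelope}
\|\del P_ju(t)\|_{L^2}+\|P_ju(t)\|_{L^\infty}+2^{-j}\|\del P_ju(t)\|_{L^\infty}\lesssim2^{-\sigma|j|},\qquad t\ge t_0 .
\end{equation}
The first assertion follows by dominated convergence in $u-p=\sum_jP_ju$.

By conservation of energy, it suffices to prove \eqref{eq:holder} for $|h|\le1$. Let $j\ge0$. By \eqref{eq:envelope}, $\|P_{>j}\del u\|_{L^2}\lesssim2^{-\sigma j}$. We also have $\|\del P_{\le j}\del u\|_{L^2}\lesssim2^j$, where for $\del_t^2u$ we use $\|\Box u\|_{L^1}\lesssim E$ and Bernstein's inequality. Taking $2^j\simeq|h|^{-1/2}$ proves \eqref{eq:holder} with $u$ in place of $\phi$. By \eqref{eq:envelope}, $u$ is uniformly H\"older continuous of order $\sigma$ in spacetime. The chain rule now gives \eqref{eq:holder}.
\end{proof}

The next estimate refines the self-similar energy identity used by Grillakis and Tao and in \cite[Section 3]{ST2}, by adding a lower order term to the multiplier.

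\begin{lemma}\label{lem:energy}
For large $\tau$ we have $\|\phi(\tau)\|_{L^2(\HH)}+\|D_0\phi(\tau)\|_{L^2(\HH)}\lesssim e^{-\tau/3}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:monotone} to $f=u-p$, with $\gamma=2/5$. The vector $\Lcal_0f=-s^2\Box u$ is normal to $\Mcal$, hence orthogonal to $f_\tau$. Its length is $O(|D_0f|^2)$. Therefore
$$
\Ecal'\le-\Big(\frac45-C\|f(\tau)\|_{L^\infty(\HH)}\Big)\Ecal .
$$
Since $t\ge s$, Lemma \ref{lem:soft} shows that $\|f(\tau)\|_{L^\infty(\HH)}\to0$. Thus $\Ecal\lesssim e^{-2\tau/3}$. The chain rule transfers this bound to $\phi$.
\end{proof}

\subsection{Decay of higher norms}

\begin{proposition}\label{prop:higher}
We have $\liminf_{\tau\to\infty}\|D_0\phi(\tau)\|_{H^2(\HH)}=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a covering.} Give the cone $t>|x|$ the Riemannian metric $d\tau^2+g_\HH$. In this proof, Sobolev norms on spacetime regions refer to this metric. On a fixed compact set they are equivalent to the Euclidean ones. Dilations and orthochronous Lorentz transformations act transitively by isometries, and they preserve $\Lcal_0$ and \eqref{eq:phi}. Consider the sets
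$$
V=\{|t-1|\le0.1,\ |x|\le0.1\},\qquad W=\{0.7\le t\le0.8,\ |x|\le0.6\}.
$$
For each $t'\in[0.7,0.8]$, the set $V$ lies in the domain of dependence of the disc $\{t=t',\ |x|\le0.5\}$. Moreover
\begin{equation}\label{eq:past}
\max_W\tau<\min_V\tau .
\end{equation}

Choose group elements $g_\alpha$ such that the points $g_\alpha(1,0)$ form a maximal separated set with a small fixed separation. There is a partition of unity $\chi_\alpha$, with $\chi_\alpha$ supported in $g_\alpha V$ and with uniformly bounded derivatives. Each of the families $g_\alpha V$ and $g_\alpha W$ has bounded overlap. Let $s_\alpha$ be the dilation factor of $g_\alpha$, and put $\phi_\alpha=\phi\circ g_\alpha$. We only consider indices with $s_\alpha$ large.

\textbf{Step 2: smallness in each frame.} Let $\zeta(x)$ be a cutoff equal to $1$ for $|x|\le0.5$ and supported in $|x|\le0.55$. We claim that, with $\beta=\sigma/60$,
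\begin{equation}\label{eq:frame}
\int_{0.7}^{0.8}\|\zeta\phi_\alpha[t]\|_{H^{1+\beta}\times H^\beta}^2\,dt\lesssim s_\alpha^{-1/3}.
\end{equation}
We may assume that $g_\alpha W$ meets $\Kcal$, since otherwise the left side vanishes. On sets of bounded diameter, $\omega_0$ varies by a bounded factor. By \eqref{eq:st}, the linear map $g_\alpha$ therefore has norm $O(s_\alpha^2)$, and $t\lesssim s_\alpha^2$ on $g_\alpha W$. Also $|\det g_\alpha|=s_\alpha^3\ge1$.

Let $h$ be a spatial vector with $|h|\le0.01$. By \eqref{eq:holder} and a change of variables,
$$
\|\del\phi_\alpha(\cdot+h)-\del\phi_\alpha\|_{L^2(W)}\lesssim s_\alpha^2\cdot s_\alpha\cdot(s_\alpha^2|h|)^{\sigma/2}\le s_\alpha^4|h|^{\sigma/2}.
$$
On the other hand, Lemma \ref{lem:energy} bounds the $H^1$ norm of $\phi_\alpha$ on a fixed neighbourhood of $W$ by $Cs_\alpha^{-1/3}$. We take the geometric mean of these two bounds, with weights $1/26$ and $25/26$, and obtain
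$$
\|\del\phi_\alpha(\cdot+h)-\del\phi_\alpha\|_{L^2(W)}\lesssim s_\alpha^{-1/6}|h|^{\sigma/52}.
$$
Since $\beta<\sigma/52$, the description of $H^\beta$ by difference quotients gives \eqref{eq:frame}.

\textbf{Step 3: local free waves.} By \eqref{eq:frame} and Chebyshev's inequality, there is $t_\alpha\in[0.7,0.8]$ such that
$$
\|\zeta\phi_\alpha[t_\alpha]\|_{H^{1+\beta}\times H^\beta}\lesssim s_\alpha^{-1/6},\qquad
\|\zeta\phi_\alpha[t_\alpha]\|_{H^3\times H^2}\lesssim\|\phi_\alpha\|_{H^3(W)} .
$$
Apply Lemma \ref{lem:local} to these data. The resulting solution agrees with $\phi_\alpha$ on $V$. Composing the corresponding free wave with $g_\alpha^{-1}$, we obtain $\psi_\alpha$ such that
\begin{equation}\label{eq:patch}
\Lcal_0\psi_\alpha=0,\qquad\|\phi-\psi_\alpha\|_{H^3(g_\alpha V)}\lesssim s_\alpha^{-1/6}\|\phi\|_{H^3(g_\alpha W)} .
\end{equation}
Note that $\psi_\alpha=0$ if $g_\alpha W$ does not meet $\Kcal$.

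\textbf{Step 4: gluing.} Fix a large $\tau_*$, and put $\psi=\sum_\alpha\chi_\alpha\psi_\alpha$ for $\tau\ge\tau_*$. This function has compact support on bounded intervals of $\tau$. Since $\sum_\alpha\chi_\alpha=1$,
$$
\psi-\phi=\sum_\alpha\chi_\alpha(\psi_\alpha-\phi),\qquad
\Lcal_0\psi=\sum_\alpha[\Lcal_0,\chi_\alpha](\psi_\alpha-\phi).
$$
The commutators are first order operators with uniformly bounded coefficients. For $T\ge\tau_*+1$ let
$$
Q_T=[\tau_*,T]\times\HH,\qquad J(T)=\|e^{\tau/4}\phi\|_{H^3([\tau_*-3,T]\times\HH)}<\infty .
$$
If $g_\alpha V$ meets $Q_T$, then $g_\alpha W\subset[\tau_*-3,T]\times\HH$, where the upper bound follows from \eqref{eq:past}. We square \eqref{eq:patch} and sum with bounded overlap to get
\begin{equation}\label{eq:glued}
\|e^{\tau/4}(\psi-\phi)\|_{H^3(Q_T)}+\|e^{\tau/4}\Lcal_0\psi\|_{H^2(Q_T)}\le Ce^{-\tau_*/6}J(T),
\end{equation}
with $C$ independent of $\tau_*$ and $T$.

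Next apply \eqref{eq:massless} to $\psi$, with $n=2$ and $\gamma=1/3>1/4$, and use Young's inequality in $\tau$. The higher time derivatives are recovered from $\psi_{\tau\tau}=\Delta\psi-\psi_\tau+\Lcal_0\psi$. This gives
$$
\|e^{\tau/4}\psi\|_{H^3(Q_T)}\le C_*+C\|e^{\tau/4}\Lcal_0\psi\|_{H^2(Q_T)},
$$
where $C_*$ depends on $\tau_*$ but not on $T$. Together with \eqref{eq:glued}, and after enlarging $C_*$, we obtain
$$
J(T)\le C_*+Ce^{-\tau_*/6}J(T).
$$
For $\tau_*$ large the last term can be absorbed, so $J$ is bounded. Hence $e^{\tau/4}\|D_0\phi\|_{H^2(\HH)}$ is square integrable in $\tau$, which proves the proposition.
\end{proof}

\subsection{Uniformity in families}

\begin{proposition}\label{prop:family}
Let $\Acal$ be a set of planar data which is compact in $C^\infty$. Suppose that its elements satisfy \eqref{eq:support} and have energy less than $E_*$. Then there is $\tau_0$ such that, for every datum in $\Acal$, the function $\phi=\exp_p^{-1}u$ is defined and solves \eqref{eq:phi} for $\tau\ge\tau_0$, and
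\begin{equation}\label{eq:family}
\|D_0\phi(\tau)\|_{H^n(\HH)}\le C_ne^{-\tau/3},\qquad n\ge0,
\end{equation}
uniformly on $\Acal$. If $U$ is the family of solutions in Theorem \ref{thm:main}, then $\exp_p^{-1}U$ satisfies \eqref{eq:family} with $H^n(\Sigma)$ in place of $H^n(\HH)$.
\end{proposition}

\begin{proof}
Let $\eps_0$ be given by Proposition \ref{prop:small} with $d=n=2$ and $\gamma=1/3$. We take it so small that the solutions in that proposition stay where $\Gamma$ has not been cut off. By Proposition \ref{prop:higher}, for each datum there is a time at which $\|D_0\phi\|_{H^2(\HH)}<\eps_0$. The corresponding hyperboloid meets $\Kcal$ in a compact set. By continuous dependence, the same inequality holds for all nearby data.

Finitely many of these neighbourhoods cover $\Acal$. Proposition \ref{prop:small} and uniqueness then give $\tau_0$ and \eqref{eq:family} for $n=2$. In particular
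$$
\|(\phi,D_0\phi)(\tau)\|_{L^\infty}\lesssim e^{-\tau/3}
$$
uniformly on $\Acal$. For any $n$, estimates \eqref{eq:massless} and \eqref{eq:tame} now show that $z(\tau)=e^{\tau/3}\|D_0\phi(\tau)\|_{H^n}$ satisfies
$$
z(\tau)\lesssim z(\tau_0)+\int_{\tau_0}^\tau e^{-2\tau'/3}z(\tau')\,d\tau' .
$$
By compactness $z(\tau_0)$ is bounded on $\Acal$, and Gronwall's inequality gives \eqref{eq:family}.

The slices in Theorem \ref{thm:main} form a compact set $\Acal$. The family $U$ is smooth in $(t,x,Y)$ and equals $p$ for large $|Y|$. The $L^\infty$ bound above therefore holds on $\Sigma$, and the same Gronwall argument applies in $H^n(\Sigma)$.
\end{proof}

\section{Proof of the result for slowly varying data}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work with $U^\delta(t,x,Y)=u^\delta(t,x,Y/\delta)$ and put $U^0=U$. All these functions have the same initial data $(f,g)$.

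\textbf{Bounded time intervals.} Fix $T>2$ and an integer $k>d/2+1$, and extend $\mathcal S$ smoothly to the ambient space. The difference $v=U^\delta-U$ has zero data. Put
$$
e(t)=\|(v,\del_{t,x}v,\delta\nabla_Yv)(t)\|_{H^k(\RR^d_{x,Y})} .
$$
Subtracting the two equations and using that $H^k$ is an algebra, we find
$$
\big\|(-\del_t^2+\Delta_x+\delta^2\Delta_Y)v\big\|_{H^k}\le C_{k,T}(\delta^2+e)
$$
as long as $e\le1$ and $t\le T$. The energy inequality gives $e\le C_{k,T}\delta^2$ for small $\delta$. Hence $U^\delta$ exists on $[2,T]$ for small $\delta$. Using the equations for the time derivatives, we obtain
\begin{equation}\label{eq:finite}
U^\delta\to U\quad\text{in }C^\infty([2,T]\times\RR^d)\qquad\text{as }\delta\to0 .
\end{equation}
On this interval the functions $U^\delta-p$ are supported in a fixed compact set.

\textbf{Global existence.} Let $n=d+2$, and let $\eps_0$ be the constant of Proposition \ref{prop:small} for the extended system of Lemma \ref{lem:lift}. We take it so small that the solutions in that proposition are not affected by the cutoffs. For $s_1=e^{\tau_1}$ put
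$$
\phi^\delta=\exp_p^{-1}U^\delta,\qquad\Phi^\delta=(\phi^\delta,\ s_1^{-1}\Omega\phi^\delta).
$$
By \eqref{eq:st}, \eqref{eq:Omega} and Proposition \ref{prop:family},
$$
\|D_0\Phi^0(\tau_1)\|_{H^n}\lesssim\|D_0\phi^0(\tau_1)\|_{H^{n+1}}\lesssim e^{-\tau_1/3}.
$$
Fix $s_1\ge2$ so that the left side is at most $\eps_0/2$, and put $T=s_1^2+1$. By \eqref{eq:st}, $t\le s_1^2$ on $\Kcal\cap\{s\le s_1\}$. Thus \eqref{eq:finite} gives
$$
\|D_\delta\Phi^\delta(\tau_1)\|_{H^n}\le\eps_0\qquad\text{for }0\le\delta\le\delta_0 .
$$
Proposition \ref{prop:small} and Lemma \ref{lem:lift} now give a smooth wave map in $\{s\ge s_1\}$, with
\begin{equation}\label{eq:final}
\|D_\delta\phi^\delta\|_{H^n}\lesssim1,\qquad\|\phi^\delta\|_{H^n}+\|\Omega\phi^\delta\|_{H^n}\lesssim s^{-\gamma}.
\end{equation}
By uniqueness it agrees with $U^\delta$ where $t\le T$. By finite speed of propagation it equals $p$ outside $\Kcal$. The regions $\{t<T\}$, $\{s>s_1\}$ and the complement of $\Kcal$ cover $\{t\ge2\}$, so we have a global smooth solution.

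\textbf{Decay and convergence.} We combine \eqref{eq:final} with \eqref{eq:weighted} and the Sobolev embedding in $Y$. For $s\ge s_1$ and $0\le\delta\le\delta_0$ this gives
\begin{equation}\label{eq:pointwise}
|\phi^\delta|\lesssim(s/t)^{1/2}s^{-\gamma}\le t^{-\gamma}.
\end{equation}
In the rest of $\Kcal$ we have $t\le s_1^2$. Since $\Mcal$ is compact, \eqref{eq:decay} follows, and it also holds for $U$. Given $T'$, the difference in \eqref{eq:converge} is thus $O(T'^{-\gamma})$ for $t\ge T'$. For $t\le T'$ it tends to zero by \eqref{eq:finite}. This proves \eqref{eq:converge}.

\textbf{Scattering.} For $t\ge T$, the function $\phi^\delta$ is defined on the whole flat slice, and $|\Box\phi^\delta|\lesssim s^{-2}|\phi^\delta||D_\delta\phi^\delta|^2$. By \eqref{eq:st}, \eqref{eq:final} and the first inequality in \eqref{eq:pointwise},
$$
\int_{t\ge T}t^{1+\gamma/2}\,|\Box\phi^\delta|^2\,dt\,dx\,dY\lesssim\int_{\tau_1}^\infty e^{-\gamma\tau}\|D_\delta\phi^\delta\|_{L^4(\Sigma)}^4\,d\tau<\infty .
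$$
The Cauchy--Schwarz inequality gives $\Box\phi^\delta\in L^1_tL^2_{x,y}$ for each $\delta>0$. Duhamel's formula then gives scattering in $\dot H^1\times L^2$.
\end{proof}

\section{Proof of the three dimensional result}\label{sec:3d}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Let $\Acal$ be the set of planar data which satisfy \eqref{eq:support}, have $C^n$ norm at most $A_n$ for every $n$, and have energy at most $E_0$. By the Arzel\`a--Ascoli theorem, $\Acal$ is compact in $C^\infty$. Let $\eps_0$ be the constant of Proposition \ref{prop:small3} for the extended system, again so small that the cutoffs play no role.

By Proposition \ref{prop:family} and \eqref{eq:Omega}, we can fix $s_1=e^{\tau_1}\ge2$ such that
\begin{equation}\label{eq:slices}
\big\|D_0(\phi,\ s_1^{-1}\Omega\phi)(\tau_1)\big\|_{H^6(\HH)}\le\eps_0/2
\end{equation}
for all planar solutions with data in $\Acal$. Put $T=s_1^2+1$. These planar solutions are uniformly bounded in every $C^k([2,T]\times\RR^2)$.

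Now let $(u_0,u_1)$ be as in the theorem. For $y_0\in\RR$, let $U_{y_0}$ be the planar solution with data $(u_0,u_1)(\cdot,y_0)\in\Acal$. We regard it as a solution of \eqref{eq:WM} which does not depend on $y$. On the slab $|y-y_0|\le T$, the data of $u$ and $U_{y_0}$ differ by at most $T\eps$ in $C^0$. By interpolation with the bounds $A_n$, they differ there by $O(\eps^{1/2})$ in every $C^k$.

We apply the energy inequality to $u-U_{y_0}$ in the region $|y-y_0|\le T+2-t$, where it is supported in $\Kcal$. For each $k$ and all small $\eps$, the solution exists in this region up to time $T$, and
$$
\|u-U_{y_0}\|_{C^k([2,T]\times\RR^2\times[y_0-1,y_0+1])}\le C_k\eps^{1/2}.
$$
The constants do not depend on $y_0$ or on the data. Hence $u$ exists on $[2,T]\times\RR^3$. It is bounded in $C^1$ there, so all its derivatives are bounded.

The $y$ derivatives of $U_{y_0}$ vanish. The last estimate and \eqref{eq:slices} therefore show that, for $\eps$ small, the function
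$$
\Phi=(\phi,\ s_1^{-1}\Omega\phi),\qquad\phi=\exp_p^{-1}u,
$$
has regular data at $\tau_1$, for which the left side of \eqref{eq:data3} is at most $\eps_0$. Proposition \ref{prop:small3} and Lemma \ref{lem:lift} extend the solution to $\{s\ge s_1\}$, with
$$
[\phi]_2+[\Omega\phi]_2\lesssim s^{-\gamma}.
$$
We join the pieces as in Section \ref{sec:main} to obtain a global smooth solution. Finally, \eqref{eq:weighted} gives $|\phi|\lesssim(s/t)^{1/2}s^{-\gamma}\le t^{-\gamma}$ for $s\ge s_1$. In the rest of $\Kcal$ we have $t\le s_1^2$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J. Anderson and F. Pasqualotto, Global stability for nonlinear wave equations with multi-localized initial data, arXiv:1906.02617.

\bibitem{BD} A. Bonk and R. Donninger, Future stability of large-data wave maps in energy-supercritical dimensions, arXiv:2603.01924.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier--Stokes equations, slowly varying in one direction, Trans. Amer. Math. Soc. 362 (2010).

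\bibitem{CK} E. Chiodaroli and J. Krieger, A class of large global solutions for the wave-map equation, arXiv:1504.05051.

\bibitem{Dong} S. Dong, The zero mass problem for Klein--Gordon equations: quadratic null interactions, arXiv preprint, April 2020.

\bibitem{DG} R. Donninger and I. Glogi\'c, On the existence and stability of blowup for wave maps into a negatively curved target, Anal. PDE 12 (2019).

\bibitem{HTY} F. Hou, F. Tao and H. Yin, Global existence and scattering of small data smooth solutions to a class of quasilinear wave systems on $\RR^2\times\mathbb T$, arXiv:2405.03242.

\bibitem{Klainerman} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).

\bibitem{KS} J. Krieger and W. Schlag, \emph{Concentration compactness for critical wave maps}, European Mathematical Society, 2012.

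\bibitem{LO} A. Lawrie and S.-J. Oh, A refined threshold theorem for $(1+2)$-dimensional wave maps into surfaces, Comm. Math. Phys. 342 (2016); arXiv:1502.03435.

\bibitem{LM} P. G. LeFloch and Y. Ma, \emph{The hyperboloidal foliation method}, World Scientific, 2014.

\bibitem{MPY} S. Miao, L. Pei and P. Yu, On classical global solutions of nonlinear wave equations with large data, arXiv:1407.4492.

\bibitem{RS} G. Raugel and G. R. Sell, Navier--Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions, J. Amer. Math. Soc. 6 (1993).

\bibitem{SSW} A. Sanwal, B. Sch\"orkhuber and D. Wallauch, Stability of global self-similar solutions to the cubic wave equation and the wave maps equation, arXiv:2607.02493.

\bibitem{Shatah} J. Shatah, Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model, Comm. Pure Appl. Math. 41 (1988).

\bibitem{SS} J. Shatah and M. Struwe, \emph{Geometric wave equations}, Courant Lecture Notes 2, 1998.

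\bibitem{Sideris} T. C. Sideris, Global existence of harmonic maps in Minkowski space, Comm. Pure Appl. Math. 42 (1989).

\bibitem{ST1} J. Sterbenz and D. Tataru, Energy dispersed large data wave maps in $2+1$ dimensions, Comm. Math. Phys. 298 (2010); arXiv:0906.3384.

\bibitem{ST2} J. Sterbenz and D. Tataru, Regularity of wave-maps in dimension $2+1$, Comm. Math. Phys. 298 (2010); arXiv:0907.3148.

\bibitem{Tao01} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001).

\bibitem{Tao09} T. Tao, Global regularity of wave maps III--VII, arXiv preprints, 2008--2009.

\bibitem{Tataru01} D. Tataru, On global existence and scattering for the wave maps equation, Amer. J. Math. 123 (2001).

\bibitem{Tataru05} D. Tataru, Rough solutions for the wave maps equation, Amer. J. Math. 127 (2005).

\bibitem{WY} J. Wang and P. Yu, A large data regime for non-linear wave equations, arXiv:1210.2056.

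\bibitem{Wei} X. Wei, Finite-time blowup for six-dimensional wave maps into a negatively curved target, arXiv:2611.35933.

\bibitem{Wong} W. W. Y. Wong, Small data global existence and decay for two dimensional wave maps, arXiv:1712.07684.

\bibitem{Yang} S. Yang, Global solutions of nonlinear wave equations with large energy, arXiv:1312.7265.

\end{thebibliography}

\end{document}
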